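\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\Pj}{\mathcal P}
\newcommand{\BMO}{\mathcal{BMO}}
\newcommand{\PB}{\mathcal{PB}}
\newcommand{\df}{\mathsf d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[John-Str\"omberg and John-Nirenberg inequalities]{John-Str\"omberg inequality and the John-Nirenberg constant for small exponents for noncommutative martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

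\subjclass[2020]{Primary 46L52, 46L53; Secondary 60G42, 60G46}

\begin{abstract}
Hong and Mei showed that the $\BMO$ norm of a noncommutative martingale is at most $C^{1/p-1/2}$ times its $L_p$-oscillation on projections, $0<p<2$. We prove that the best constant is comparable to $2^{1/p}$, uniformly in $p$. We also extend their theorem to $p=0$: an operator belongs to $\BMO$ as soon as its left and right oscillations are uniformly bounded outside a proportion $s<1/2$ of each projection. No integrability is assumed, and the martingale may be replaced by any adapted sequence. The result fails at $s=1/2$. The proofs replace stopping times by an adapted sequence of invertible contractions.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the weakest conditions that force a noncommutative martingale to have bounded mean oscillation. The space $\BMO$ was introduced by Pisier and Xu \cite{PX}. Junge and Musat \cite{JM} proved its John-Nirenberg theorem for $p\ge2$, and Hong and Mei \cite{HM} obtained a version tested on projections for all $0<p<\infty$. Later work treats symmetric spaces \cite{BCRS}, Lipschitz spaces \cite{CRX}, and column spaces by a stopping time method \cite{HMW}.

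We first recall the classical situation. By a theorem of John \cite{John} and Str\"omberg \cite{Str}, a measurable function $f$ on $\mathbb R^d$ is in $BMO$ provided that, for some $0<s<1/2$ and $\eps>0$, every cube $Q$ admits a constant $c_Q$ with
\[
|\{t\in Q:|f(t)-c_Q|>\eps\}|\le s|Q|.
\]
This is the endpoint $p=0$ of the John-Nirenberg scale. See \cite{LSSVZ} for related integral conditions, and \cite{CP} for the use of conditional medians in the commutative martingale theory.

Let $\M$ be a von Neumann algebra with a normal faithful tracial state $\tau$. Let $(\M_n)_{n\ge1}$ be a filtration with $w^*$-dense union and conditional expectations $\E_n$. For $x\in L_1(\M)$ put $x_n=\E_nx$, $x_0=0$, and
\[
\|x\|_{\BMO}=\sup_{n\ge1}\max\big\{\|\E_n|x-x_{n-1}|^2\|_\infty^{1/2},\ \|\E_n|(x-x_{n-1})^*|^2\|_\infty^{1/2}\big\}.
\]
Writing $\Pj(\M_n)$ for the set of nonzero projections of $\M_n$, let
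\[
\PB_p(x)=\sup_{n\ge1}\sup_{e\in\Pj(\M_n)}\frac{\max\{\|(x-x_{n-1})e\|_p,\ \|e(x-x_{n-1})\|_p\}}{\tau(e)^{1/p}}.
\]
Theorem A of \cite{HM} states that
\begin{equation}\label{HM}
\alpha_p^{-1}\|x\|_{\BMO}\le\PB_p(x)\le\beta_p\|x\|_{\BMO},\qquad 0<p<\infty .
\end{equation}
From now on $\alpha_p$ and $\beta_p$ are the best constants over all filtrations. For $p\ge2$ one has $\alpha_p=1$ and $\beta_p\le cp$, which is the right order. For $p<2$ one has $\beta_p=1$ and $\alpha_p\le C^{1/p-1/2}$, where the unspecified base $C$ comes from interpolation. The same bound is recorded in \cite{HMW}, and we know of no better one. Our first result determines $\alpha_p$ up to an absolute factor.

\begin{maintheorem}\label{A}
There is an absolute constant $C$ such that
\[
2^{1/p-1/2}\le\alpha_p\le C\,2^{1/p},\qquad 0<p\le2 .
\]
\end{maintheorem}

We now turn to the endpoint. Let $\mu_t(\cdot)$ denote the generalized singular numbers. For $0<s<1$ define
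\[
\PB_{0,s}(x)=\sup_{n\ge1}\sup_{e\in\Pj(\M_n)}\max\big\{\mu_{s\tau(e)}((x-x_{n-1})e),\ \mu_{s\tau(e)}(e(x-x_{n-1}))\big\}.
\]

\begin{maintheorem}\label{B}
Let $0<s<1/2$. For every $x\in L_1(\M)$,
\[
\sqrt s\;\PB_{0,s}(x)\le\|x\|_{\BMO}\le\frac{900}{1-2s}\,\PB_{0,s}(x).
\]
For $s\ge1/2$ the second inequality holds with no finite constant.
\end{maintheorem}

Both upper bounds hold in a stronger form (Theorems \ref{JS} and \ref{JN}). The operator $x$ need only be measurable, and $(x_n)$ may be replaced by any adapted sequence. This is the natural setting for $p<1$, where conditional expectations are not available. In particular, membership in $\BMO$ is part of the conclusion. If $x$ is already known to be in $\BMO$ and $s$ is very small, an estimate as in Theorem \ref{B} follows from \eqref{HM} and the Paley-Zygmund inequality. That argument, like the one in \cite{HM}, absorbs a power of $\|x\|_{\BMO}$.

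The usual substitute for a stopping time is Cuculescu's sequence of projections \cite{Cuc}. Instead of cutting the martingale when it exceeds a level $\lambda$, we multiply it by invertible contractions which bring its norm back to $\lambda$. This is a multiplicative, operator-valued form of Skorokhod's reflection. Under these multiplications the singular values of $x$ only decrease, so each of them passes the level $\lambda$ at most once. On the other hand, the left and right hypotheses each hold on more than half of every projection. On the common part they produce singular values close to $\lambda$. Comparing these two facts gives a good-$\lambda$ inequality.

Our examples are sums of fermionic annihilation operators. Essentially the same operators were used by Derksen and Makam \cite{DM} to show that the factor $2$ between the rank and the noncommutative rank of a space of matrices is optimal.

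Section 2 contains the preliminaries. Section 3 is devoted to the John-Str\"omberg inequality and Section 4 to the upper bound for $\alpha_p$. Section 5 gives the examples and a question that we leave open. The letters $c$ and $C$ denote positive absolute constants which may change from line to line.

\section{Preliminaries and notations}

Let $L_0(\M)$ be the algebra of measurable operators. For $a\in L_0(\M)$ let $l(a)$ and $r(a)$ be its left and right supports, and put
\[
\df(a,t)=\tau(\one_{(t,\infty)}(|a|)),\qquad t\ge0 .
\]
We use the following standard facts \cite{FK} without comment. If $a,b\in L_0(\M)$ and $v,w$ are contractions, then
\begin{gather*}
\df(a^*,t)=\df(a,t)\le\tau(r(a)),\qquad \df(vaw,t)\le\df(a,t),\\
\df(a+b,t+u)\le\df(a,t)+\df(b,u),\qquad \|a\|_p^p=\int_0^\infty pt^{p-1}\df(a,t)\,dt .
\end{gather*}
Moreover, $\mu_t(a)\le\eps$ if and only if $\df(a,\eps)\le t$.

\begin{definition}
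A sequence $y=(y_n)_{n\ge0}$ is \emph{adapted} if $y_0=0$ and $y_n\in L_0(\M_n)$ for $n\ge1$. For such $y$ and $x\in L_0(\M)$, we define $\PB_p(x;y)$ and $\PB_{0,s}(x;y)$ by the formulas of Section 1 with $y_{n-1}$ in place of $x_{n-1}$.
\end{definition}

These quantities do not change on passing to $(x^*,y^*)$. Chebyshev's inequality gives
\begin{equation}\label{cheb}
\PB_{0,s}(x;y)\le s^{-1/p}\,\PB_p(x;y).
\end{equation}
Since $\sup_{e\in\Pj(\M_n)}\|ze\|_2^2/\tau(e)=\|\E_n|z|^2\|_\infty$, we have $\PB_2(x)=\|x\|_{\BMO}$. So \eqref{cheb} contains the first inequality of Theorem \ref{B}.

If $\PB_2(x;y)<\infty$, then $x$ and all $y_n$ are in $L_2(\M)$. By Kadison's inequality, $\E_n(x-y_{n-1})$ and $\E_n(x-y_n)=x_n-y_n$ have norm at most $\PB_2(x;y)$. Hence
\begin{equation}\label{L2}
\|x\|_{\BMO}\le2\,\PB_2(x;y),\qquad \|y_n-y_{n-1}\|_\infty\le2\,\PB_2(x;y).
\end{equation}

\begin{lemma}\label{test}
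Let $b\in\M_n$ be a contraction, $e\in\Pj(\M_n)$, and let $z$ be $x-y_{n-1}$ or $x-y_n$. Then each of the operators $a=zbe$ and $a=ezb$ satisfies
\[
\|a\|_p\le\PB_p(x;y)\,\tau(e)^{1/p},\qquad \mu_{s\tau(e)}(a)\le\PB_{0,s}(x;y).
\]
\end{lemma}

\begin{proof}
The projection $e'=l(be)$ is in $\M_n$ and $\tau(e')\le\tau(e)$. We have $zbe=(ze')be$ and $ezb=(ez)b$. Now apply the definitions, using $\M_n\subset\M_{n+1}$ when $z=x-y_n$.
\end{proof}

Given $m\ge1$ and $e\in\Pj(\M_m)$, the \emph{localization} of $(x,y)$ at $(m,e)$ is the pair
\[
x'=(x-y_{m-1})e,\qquad y_k'=(y_{m+k-1}-y_{m-1})e\quad(k\ge0),
\]
considered with the filtration $(\M_{m+k-1})_{k\ge1}$. By Lemma \ref{test} with $b=e$, localization increases neither $\PB_p$ nor $\PB_{0,s}$.

\begin{lemma}\label{centers}
Let $0<s<1$, $\eps>0$, and suppose $\PB_{0,s}(x;y)\le\eps$.
\begin{enumerate}[\rm(i)]
\item $\df(x-y_n,2\eps)\to0$ as $n\to\infty$.
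\item If $s<1/2$, then $\|y_n-y_{n-1}\|_\infty\le2\eps$ for all $n\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $w_n\in\M_n$ with $w_n\to x$ in measure, and put $e_n=\one_{(3\eps/2,\infty)}(|w_n-y_n|)\in\M_n$. Then
\[
\tau(e_n)=\df((w_n-y_n)e_n,3\eps/2)\le\df(w_n-x,\eps/2)+s\tau(e_n).
\]
So $\tau(e_n)\to0$, and $\df(x-y_n,2\eps)\le\df(x-w_n,\eps/2)+\tau(e_n)\to0$.

(ii) For $e=\one_{(2\eps,\infty)}(|y_n-y_{n-1}|)$ we have
\[
\tau(e)\le\df((x-y_{n-1})e,\eps)+\df((x-y_n)e,\eps)\le2s\tau(e).
\]
Thus $e=0$.
\end{proof}

\section{John-Str\"omberg inequality}

\subsection{A substitute for stopping times}\label{damping}

Fix $\lambda>0$ and an adapted sequence $y$ with $\|y_n-y_{n-1}\|_\infty\le J$ for all $n$. We define contractions $b_n\in\M_n$ by induction, starting from $b_0=1$. Let $y_nb_{n-1}=u_nh_n$ be the polar decomposition, and put
\[
D_n=\log^+(h_n/\lambda),\qquad b_n(t)=b_{n-1}\exp(-tD_n)\quad(0\le t\le1),\qquad b_n=b_n(1).
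\]
In the commutative case, $b_n=\min(1,\lambda/\max_{k\le n}|y_k|)$.

Since $h_n\exp(-D_n)=\min(h_n,\lambda)$, we have $\|y_nb_n\|_\infty\le\lambda$ for all $n\ge0$. Consequently
\begin{equation}\label{previous}
\|y_{n-1}b_n(t)\|_\infty\le\lambda,\qquad \|h_n\|_\infty\le\lambda+J .
\end{equation}
For $r>0$ let $e_{n,r}=\one_{(r,\infty)}(D_n)$, so that
\begin{equation}\label{layer}
D_n=\int_0^\infty e_{n,r}\,dr .
\end{equation}
When $n,t,r$ are fixed we abbreviate
\begin{equation}\label{abbr}
b=b_n(t),\qquad e=e_{n,r},\qquad v=u_ne,\qquad W=h_n\exp(-tD_n)e .
\end{equation}
These operators belong to $\M_n$. Since $e$ commutes with $h_n$ and lies under its support,
\begin{equation}\label{W}
v^*v=e,\qquad y_nbe=vW,\qquad (y_nb)^*v=W,\qquad 0\le W-\lambda e\le Je .
\end{equation}

For $x\in L_0(\M)$ define a Borel measure on $[0,\infty)$ by
\[
\nu(B)=\sum_{n\ge1}\int_0^1\tau\big(D_n\one_B(|xb_n(t)|)\big)\,dt .
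\]
The measurability of the integrands is checked in the next proof. The total mass of $\nu$ is $H=\sum_n\tau(D_n)\in[0,\infty]$.

\begin{lemma}\label{flow}
With the notation above, the following hold.
\begin{enumerate}[\rm(i)]
\item For $0<a<a'<\infty$, $\displaystyle\nu([a,a'])\le\int_a^{a'}\df(x,u)\,\frac{du}u$.
\item If $\eta>0$ and $\df(x-y_n,\eta)\to0$, then $\displaystyle H\ge\int_{\lambda+\eta}^\infty\df(x,u)\,\frac{du}u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi\ge0$ be continuous with compact support in $(0,\infty)$, and let $\Phi(u)=\int_0^u\phi(w)\,dw/w$. We claim that
\begin{equation}\label{identity}
\tau(\Phi(|xb_{n-1}|))-\tau(\Phi(|xb_n|))=\int_0^1\tau\big(D_n\phi(|xb_n(t)|)\big)\,dt .
\end{equation}
Suppose first that $x$ is bounded. The function $\Psi(u)=\Phi(\sqrt u)$ is of class $C^1$, and $2u\Psi'(u)=\phi(\sqrt u)$. The path $A(t)=|xb_n(t)|^2$ satisfies $A'=-D_nA-AD_n$. Therefore
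\[
\frac d{dt}\tau(\Psi(A))=\tau(\Psi'(A)A')=-\tau(D_n\phi(A^{1/2})),
\]
where the first equality follows by approximating $\Psi$ by polynomials in the $C^1$ norm. This gives \eqref{identity}.

In general, let $x^{(k)}=x\one_{[0,k]}(|x|)$. For a contraction $b$, the support of $|xb|^2-|x^{(k)}b|^2$ has trace at most $\df(x,k)$. By the resolvent identity the same is true of the contraction
\[
(1+|x^{(k)}b|^2)^{-1}-(1+|xb|^2)^{-1},
\]
which thus tends to $0$ in $L_1(\M)$, uniformly in $b$. Let $\psi$ be continuous on $[0,\infty]$. Approximating it uniformly by polynomials in $(1+u^2)^{-1}$, we get $\psi(|x^{(k)}b|)\to\psi(|xb|)$ in $L_1(\M)$, uniformly in $b$. Taking $\psi=\phi$ and $\psi=\Phi$ proves \eqref{identity}. It also follows that $t\mapsto\tau(D_n\psi(|xb_n(t)|))$ is continuous, so $\nu$ is well defined by the monotone class theorem.

Summing \eqref{identity} over $n$, we obtain
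\[
\int\phi\,d\nu=\int_0^\infty\phi(u)\df(x,u)\,\frac{du}u-\lim_{n\to\infty}\tau(\Phi(|xb_n|)).
\]
The limit is nonnegative, so letting $\phi$ decrease to $\one_{[a,a']}$ gives (i). Under the assumption of (ii), $\df(xb_n,\lambda+\eta)\le\df(x-y_n,\eta)\to0$. Hence the limit is zero when $\phi$ is supported in $(\lambda+\eta,\infty)$. Letting $\phi$ increase to $\one_{(\lambda+\eta,\infty)}$ gives (ii).
\end{proof}

The next lemma is the source of the number $1/2$.

\begin{lemma}\label{window}
Let $X\in L_0(\M)$, let $v\in\M$ be a partial isometry, and put $e=v^*v$. For $\lambda,\rho>0$ and $I=[\lambda-2\rho,\lambda+2\rho]$,
\[
\tau(e)\le\df(Xe-\lambda v,\rho)+\df(X^*v-\lambda e,\rho)+2\tau\big(e\one_I(|X|)\big).
\]
\end{lemma}

\begin{proof}
The projections
\[
g_1=\one_{(\rho,\infty)}(|Xe-\lambda v|),\qquad g_2=\one_{(\rho,\infty)}(|X^*v-\lambda e|)
\]
lie under $e$. Put $g=e-g_1\vee g_2$, so that $\tau(e)\le\tau(g_1)+\tau(g_2)+\tau(g)$. Let
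\[
T=\begin{pmatrix}0&X\\X^*&0\end{pmatrix},\qquad \zeta=\begin{pmatrix}vg\\g\end{pmatrix}.
\]
The entries of $(T-\lambda)\zeta$ are $(Xe-\lambda v)g$ and $(X^*v-\lambda e)g$, and both have norm at most $\rho$. Since $|T|=|X^*|\oplus|X|$ and $(|T|-\lambda)^2\le(T-\lambda)^2$, we get
\[
g(|X|-\lambda)^2g\le\zeta^*(T-\lambda)^2\zeta\le2\rho^2g .
\]
But $1-\one_I(|X|)\le(|X|-\lambda)^2/(4\rho^2)$. Therefore $\tau(g)\le2\tau(g\one_I(|X|))\le2\tau(e\one_I(|X|))$.
\end{proof}

\subsection{The distributional inequality}

\begin{theorem}\label{JS}
Let $x\in L_0(\M)$, let $y$ be adapted, and let $0<s<1/2$. Suppose $\PB_{0,s}(x;y)\le1$, and put $R=104/(1-2s)$. Then for all $n\ge1$, $e\in\Pj(\M_n)$ and $u\ge0$,
\begin{equation}\label{exp}
\max\big\{\df((x-y_{n-1})e,u),\ \df(e(x-y_{n-1}),u)\big\}\le4\cdot2^{-u/R}\,\tau(e).
\end{equation}
In particular $x\in L_2(\M)$, and
\[
\|x\|_{\BMO}\le2\,\PB_2(x;y)\le\frac{900}{1-2s}.
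\]
\end{theorem}

\begin{proof}
Put $\gamma=1-2s$. Let $a>0$ and carry out the construction of Section \ref{damping} with $\lambda=a+6$. By Lemma \ref{centers} we may take $J=2$, and Lemma \ref{flow}(ii) applies with $\eta=2$.

Fix $n,t,r$ and use the notation \eqref{abbr}. Put $X=xb$ and $z=x-y_n$. By \eqref{W},
\[
Xe-\lambda v=zbe+v(W-\lambda e),\qquad X^*v-\lambda e=(v^*zb)^*+(W-\lambda e).
\]
Lemma \ref{test}, applied to $e$ and to $vv^*$, shows that $\df(zbe,1)$ and $\df(v^*zb,1)$ are at most $s\tau(e)$. Since $\|W-\lambda e\|_\infty\le2$, Lemma \ref{window} with $\rho=3$ yields
\[
\gamma\,\tau(e_{n,r})\le2\tau\big(e_{n,r}\one_{[a,a+12]}(|xb_n(t)|)\big).
\]
Integrate in $r$ using \eqref{layer}, then integrate in $t$ and sum over $n$. The result is $\gamma H\le2\nu([a,a+12])$. By Lemma \ref{flow} we arrive at the good-$\lambda$ inequality
\begin{equation}\label{good}
\int_{a+8}^\infty\df(x,u)\,\frac{du}u\le\frac{24}{\gamma a}\,\df(x,a),\qquad a>0 .
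\end{equation}

If $a\ge R$, the left side of \eqref{good} is at least
\[
\frac{R-8}{2a}\,\df(x,a+R)\ge\frac{48}{\gamma a}\,\df(x,a+R).
\]
Thus $\df(x,a+R)\le\frac12\df(x,a)$ for $a\ge R$. It follows that $\df(x,kR)\le2^{1-k}\tau(r(x))$ for all integers $k\ge0$, and so
\[
\df(x,u)\le4\cdot2^{-u/R}\,\tau(r(x)),\qquad u\ge0 .
\]
Applying this to the localizations of $(x,y)$ and of $(x^*,y^*)$ gives \eqref{exp}. Integration then gives $\PB_2(x;y)\le\sqrt8\,R/\log2\le450/\gamma$, and \eqref{L2} completes the proof.
\end{proof}

By homogeneity, this proves the second inequality of Theorem \ref{B}. It also shows that the power function in \eqref{HM} can be replaced by a function of arbitrarily slow growth, or even by a bounded one.

\begin{corollary}
Let $\varphi:[0,\infty)\to[0,\infty)$ be nondecreasing with $\varphi(0)=0$, and let $0<\kappa<\frac12\sup\varphi$. Let $x\in L_0(\M)$ and let $y$ be adapted. If
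\[
\tau\big(\varphi(|(x-y_{n-1})e|)\big)\le\kappa\tau(e),\qquad \tau\big(\varphi(|e(x-y_{n-1})|)\big)\le\kappa\tau(e)
\]
for all $n\ge1$ and $e\in\Pj(\M_n)$, then $x\in\BMO$.
\end{corollary}

\begin{proof}
Choose $\eps$ with $s=\kappa/\varphi(\eps)<1/2$. Then $\PB_{0,s}(x;y)\le\eps$.
\end{proof}

\section{John-Nirenberg inequality for small exponents}

Theorem \ref{JS} and \eqref{cheb}, with $1-2s$ of order $p$, give $\alpha_p\le Cp^{-1}2^{1/p}$. To remove the factor $p^{-1}$ we use Lemma \ref{window} at all scales at once. That lemma is of no help at scales smaller than the jump $y_n-y_{n-1}$. There we use instead that $x$ cannot be close to both $y_{n-1}$ and $y_n$.

\begin{lemma}\label{scales}
Let $x\in L_0(\M)$ and $\PB_p(x;y)\le P<\infty$. In the construction of Section \ref{damping}, suppose that $J=1$ and $\lambda\le1/2$. Put $I_\eps=[\lambda-6\sqrt\eps,\lambda+6\sqrt\eps]$. Then for all $n,t,r$ and $0<\delta\le1$, in the notation \eqref{abbr},
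\[
(2\delta^p-4P^p)\,\tau(e)\le4\int_0^\delta\tau\big(e\one_{I_\eps}(|xb|)\big)\,p\eps^{p-1}\,d\eps .
\]
\end{lemma}

\begin{proof}
For $i=0,1$ put $Y_i=y_{n-1+i}b$ and $Z_i=(x-y_{n-1+i})b$, so that $xb=Y_i+Z_i$. By \eqref{W},
\begin{equation}\label{K}
K:=\re\big(v^*(Y_1-Y_0)e\big)=(W-\lambda e)+\big(\lambda e-\re(v^*Y_0e)\big).
\end{equation}
Both summands are positive by \eqref{W} and \eqref{previous}. Also $K\le e$, because $J=1$. Decompose $e$ into the projections
\[
g_j=\one_{(2^{-j-1},2^{-j}]}(K)\quad(j\ge0),\qquad g_\infty=e-\sum_{j\ge0}g_j ,
\]
all of which belong to $\M_n$. Fix one of them, $g=g_j$. Put $w=vg$ and $k=2^{-j}$, with $k=0$ if $j=\infty$. We claim that for every $0<\eps\le1$,
\begin{equation}\label{claim}
2\tau(g)\le\sum_{i=0}^1\big(\df(Z_ig,\eps)+\df(w^*Z_i,\eps)\big)+4\tau\big(g\one_{I_\eps}(|xb|)\big).
\end{equation}

We first consider the case $4\eps\le k$. The operator $S=w^*(Y_1-Y_0)g$ has real part $Kg$, and $(K-2\eps)g$ is positive with support $g$. So no nonzero projection $g'\le g$ satisfies $\|Sg'\|_\infty\le2\eps$. This means that $\df(S,2\eps)=\tau(g)$. As $S=w^*Z_0g-w^*Z_1g$, we obtain
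\[
\tau(g)\le\sum_{i=0}^1\df(w^*Z_ig,\eps)\le\frac12\sum_{i=0}^1\big(\df(Z_ig,\eps)+\df(w^*Z_i,\eps)\big),
\]
which implies \eqref{claim}.

Now let $k<4\eps$. We have
\begin{equation}\label{close}
\|Y_ig-\lambda w\|_\infty\le\sqrt k,\qquad\|Y_i^*w-\lambda g\|_\infty\le\sqrt k\qquad(i=0,1).
\end{equation}
Indeed, for $i=1$ the squared moduli of both operators equal
\[
g(W-\lambda e)^2g\le g(W-\lambda e)g\le gKg\le kg .
\]
For $i=0$, we expand the squared moduli and use $\|Y_0\|_\infty\le\lambda$ and \eqref{K}. Both are then at most
\[
2\lambda^2g-2\lambda\re(w^*Y_0g)\le2\lambda\,gKg\le kg .
\]
Apply Lemma \ref{window} to $X=xb$ and the partial isometry $w$, with $\rho=3\sqrt\eps\ge\eps+\sqrt k$. By \eqref{close},
\[
\tau(g)\le\df(Z_ig,\eps)+\df(w^*Z_i,\eps)+2\tau\big(g\one_{I_\eps}(|xb|)\big)\qquad(i=0,1).
\]
Adding these two inequalities gives \eqref{claim}.

The projection $g$ does not depend on $\eps$, so we may integrate \eqref{claim} against $p\eps^{p-1}d\eps$ over $(0,\delta)$. By Lemma \ref{test}, each of the four distribution functions contributes at most $P^p\tau(g)$. This proves the assertion with $g_j$ in place of $e$. It remains to sum over $0\le j\le\infty$.
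\end{proof}

\begin{theorem}\label{JN}
Let $0<p\le2$, $x\in L_0(\M)$, and let $y$ be adapted. If $\PB_p(x;y)<\infty$, then $x\in\BMO$ and
\[
\|x\|_{\BMO}\le2\,\PB_2(x;y)\le C\,2^{1/p}\,\PB_p(x;y).
\]
\end{theorem}

\begin{proof}
Put $P=\PB_p(x;y)$. By \eqref{cheb} and Theorem \ref{JS}, $\PB_2(x;y)$ is finite. By homogeneity we may assume that it equals $1/2$. We have to show that $2^{1/p}P\ge c$, so we may also assume that $2^{1/p}P\le1/32$.

Passing to adjoints if necessary, choose $m$ and $f\in\Pj(\M_m)$ with $\|(x-y_{m-1})f\|_2^2\ge\tau(f)/8$. Replace $(x,y)$ by its localization at $(m,f)$. Then
\[
x=xf,\qquad\|x\|_2^2\ge\tfrac18\tau(f),\qquad\PB_2(x;y)\le\tfrac12,\qquad\PB_p(x;y)\le P .
\]
By \eqref{cheb}, $\PB_{0,1/4}(x;y)\le1$. Hence \eqref{exp}, with $n=1$ and $e=f$, gives $\|x\|_4^4\le C\tau(f)$. Since
\[
\tfrac18\tau(f)\le\|x\|_2^2\le\tfrac1{16}\tau(f)+\|x\|_4^2\,\df(x,1/4)^{1/2},
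\]
we get $\df(x,1/4)\ge c\,\tau(f)$.

Carry out the construction of Section \ref{damping} with $\lambda=1/8$. By \eqref{L2} we may take $J=1$. By \eqref{cheb}, $\PB_{0,1/2}(x;y)\le1/32$, so Lemma \ref{centers}(i) allows $\eta=1/16$ in Lemma \ref{flow}(ii). Thus, for an absolute constant $c_0>0$,
\[
H\ge\log(4/3)\,\df(x,1/4)\ge c_0\,\tau(f).
\]
If $\sqrt\eps\le1/96$, then $I_\eps\subset[1/16,\infty)$, and Lemma \ref{flow}(i) gives
\[
\nu(I_\eps)\le192\sqrt\eps\,\tau(f).
\]

Define the absolute constant $\delta$ by $\sqrt\delta=\min(1/96,\,c_0/3072)$. We claim that
\begin{equation}\label{final}
2\delta^p-4P^p\le\tfrac p2\,\delta^p .
\end{equation}
We may suppose that the left side is positive. Integrating the inequality of Lemma \ref{scales} in $r$ and $t$, and summing over $n$, we get
\[
(2\delta^p-4P^p)H\le4\int_0^\delta\nu(I_\eps)\,p\eps^{p-1}d\eps\le1536\,p\,\delta^{p+1/2}\tau(f)\le\frac p2\,\delta^pc_0\,\tau(f).
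\]
Together with $H\ge c_0\tau(f)$, this proves \eqref{final}. Finally, $1-p/4\ge2^{-p/2}$ on $[0,2]$ by convexity. Hence $2P^p\ge2^{-p/2}\delta^p$, that is, $2^{1/p}P\ge\delta/\sqrt2$.
\end{proof}

\section{Optimality and an open question}

\begin{theorem}\label{example}
For every $N\ge1$ and $0<\theta\le1$ there is a martingale $x$ in a finite dimensional algebra such that
\[
\sup_n\|x_n-x_{n-1}\|_\infty\le1,\qquad\PB_{0,\theta/2}(x)\le1,\qquad\|x\|_{\BMO}^2\ge\frac12\sum_{k=1}^N\theta^k .
\]
If $\theta=1$, then moreover $\PB_p(x)^p\le(N^{p/2}+1)/2$ for all $p>0$.
\end{theorem}

\begin{proof}
Let $\sigma=e_{11}-e_{22}\in M_2$, and consider the Jordan-Wigner matrices
\[
a_k=\sigma^{\otimes(k-1)}\otimes e_{12}\otimes1^{\otimes(N-k)},\qquad1\le k\le N .
\]
They satisfy $a_ja_k+a_ka_j=0$ and $a_j^*a_k+a_ka_j^*=\delta_{jk}$. So any sum of distinct $a_k$'s has square zero and norm at most $\sqrt N$.

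Let $\xi_1,\dots,\xi_N$ be independent $\{0,1\}$-valued variables of mean $\theta$, which generate a finite probability space $\Omega$. Let $\M=L_\infty(\Omega)\otimes M_2^{\otimes N}$, with the product tracial state. Let $\M_n$ be generated by $\xi_1,\dots,\xi_n$ and the first $n$ matrix factors, and put $\M_n=\M$ for $n>N$. Define
\[
x=\sum_{k=1}^N\xi_1\cdots\xi_k\,a_k .
\]
The summands are the martingale differences of $x$. They have norm at most $1$, and $\|x\|_{\BMO}^2\ge\|x\|_2^2=\frac12\sum_{k=1}^N\theta^k$.

For $n<N$ and $\omega\in\Omega$ we have $(x-x_n)(\omega)=\sigma^{\otimes n}\otimes w(\omega)$ with $w(\omega)^2=0$. Thus the supports of $w(\omega)$ have normalized trace at most $1/2$. Moreover, $w(\omega)=0$ when $\xi_{n+1}(\omega)=0$. A projection $e\in\M_n$ acts on the first $n$ factors and is independent of $\xi_{n+1}$. Hence the supports of $(x-x_n)e$ and $e(x-x_n)$ have trace at most $\theta\tau(e)/2$. This is trivially true for $n\ge N$ as well.

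It follows that each of the operators $a=(x-x_{n-1})e$ and $a=e(x-x_{n-1})$ satisfies
\[
\df(a,0)\le\tau(e),\qquad\df(a,1)\le\theta\tau(e)/2,\qquad\df(a,\sqrt N)=0 .
\]
The second inequality gives $\PB_{0,\theta/2}(x)\le1$. For $\theta=1$, the three together give $\|a\|_p^p\le\big(1+\frac12(N^{p/2}-1)\big)\tau(e)$.
\end{proof}

\begin{proof}[End of the proof of Theorems \ref{A} and \ref{B}]
The upper bounds are contained in Theorems \ref{JN} and \ref{JS}. Take $\theta=1$ in Theorem \ref{example}. Then
\[
\alpha_p\ge\frac{2^{1/p}\sqrt{N/2}}{(N^{p/2}+1)^{1/p}}\longrightarrow2^{1/p-1/2}\qquad(N\to\infty).
\]
Also $\PB_{0,s}(x)\le1$ for all $s\ge1/2$, while $\|x\|_{\BMO}\ge\sqrt{N/2}$.
\end{proof}

\begin{remark}
The martingales above have uniformly bounded differences, and this cannot happen in a commutative counterexample. Indeed, if $\M$ is commutative, then $g_1=g_2$ in the proof of Lemma \ref{window}, so one of the two distribution functions can be dropped. If we assume $\|y_n-y_{n-1}\|_\infty\le2$, the proof of Theorem \ref{JS} then works for every $s<1$, with $\gamma=1-s$.
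\end{remark}

Let $C(s)$ be the best constant in the second inequality of Theorem \ref{B}. We have shown that it is finite exactly when $s<1/2$. Taking $\theta=2s$ and letting $N\to\infty$ in Theorem \ref{example}, we see that
\[
\Big(\frac s{1-2s}\Big)^{1/2}\le C(s)\le\frac{900}{1-2s}.
\]
So $C(s)$ tends to infinity as $s\uparrow1/2$. We have not determined its exact order of growth.

\end{document}
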